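\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mC}{\mathtt{C}}
\newcommand{\mD}{\mathtt{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\asmp}[1]{\ensuremath{(\mathfrak{#1})}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
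\newtheorem{remark}[lem]{Remark}

\begin{document}

\title[Sharp low frequency conditions]{Sharp Low Frequency Conditions for Partially Dissipative Hyperbolic Systems Violating the Kawashima Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entropy dissipative hyperbolic balance laws in $\R^d$, $d\ge2$, with one undamped eigen-family. The data are small in $H^\ell$, $\ell>d/2+1$, and their diffusive component is small in $L^p$, $1\le p\le2$. We determine exactly when the degeneracy conditions of Qu and Wang imply global existence: the weak conditions do so if and only if $p<d/2$, and the strong ones if and only if $p<d$. The existence theorem needs fewer hypotheses than were previously required, and it extends to critical Besov spaces with optimal low frequency indices. In the plane the weak conditions give the lifespan $\exp(c\eps^{-2})$, which is optimal. The main counterexample uses a slow incompressible flow to compress a linearly degenerate wave until it emits a shock.
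\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for a system of $n$ balance laws in $\R^d$, $d\ge 2$,
\begin{equation}\label{sys}
\p_tG(u)+\p_kF^k(u)=S(u),\qquad u|_{t=0}=u_0,
\end{equation}
with summation over $k=1,\dots,d$. The maps $G,F^k,S$ are smooth near $0\in\R^n$, and $G(0)=S(0)=0$, $\nabla G(0)=I$. The quasilinear form of \eqref{sys} is assumed to be
\[
\p_tu+A^k(u)\p_ku=Q(u),\qquad Q=(0,Q^\mD)\in\R^r\times\R^{n-r}.
\]
Write $A(u,\omega)=\omega_kA^k(u)$ for $\omega\in\mathbb S^{d-1}$, and let $u^\mD$ denote the last $n-r$ components of $u$. We impose the usual entropy dissipation hypotheses near $u=0$.
\begin{itemize}
\item[\asmp{A1}] The matrix $\nabla_{u^\mD}Q^\mD(0)$ is invertible.
\item[\asmp{A2}] The system has an entropy $\eta$ whose Hessian with respect to $G$ is positive definite. We subtract an affine function of $G$ so that $\eta(0)=0$ and $\nabla\eta(0)=0$.
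\item[\asmp{A3}] $\nabla_u\eta\cdot Q\le-c|Q|^2$ for some $c>0$.
\end{itemize}

The Kawashima condition \cite{SK} asks that no eigenvector of any $A(0,\omega)$ lie in $\ker\nabla Q(0)$. When it holds, small data produce global solutions \cite{HN,Yong}. Their decay is well understood \cite{BHN,SXZ}, and the theory has been carried to critical Besov spaces \cite{XK,CD}. The condition fails, however, for models as basic as the damped non-isentropic Euler equations. Some classes of systems for which it fails are treated in \cite{BZ,BN,MN}, and a two-phase model with an undamped mode is solved in critical spaces in \cite{BCT}.

The work closest to ours is that of Qu and Wang \cite{QW}. They allow a single exceptional eigen-family, with left and right eigenvectors $l_1,r_1$, and assume the following.
\begin{itemize}
\item[\asmp{A4}] For every $\omega$, the eigenvectors of $A(0,\omega)$ that lie in $\ker\nabla Q(0)$ are exactly the nonzero multiples of $r_1(0)$.
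\item[\asmp{B}] The smooth fields $l_1,r_1$ do not depend on $\omega$.
\end{itemize}
Thus $A^k(u)r_1(u)=\lambda^k(u)r_1(u)$ for a smooth velocity $\lambda=(\lambda^1,\dots,\lambda^d)$. Under degeneracy conditions on this family, three global existence theorems are proved in \cite{QW}, each with restrictions on the dimension and on the low frequencies of the data. It is suggested there that a low frequency assumption should be necessary in the plane. Our purpose is to find out which restrictions are needed, and to remove the others.

\emph{Notation.} We put $a=d/2$ and $\Lambda=(-\Delta)^{1/2}$. The homogeneous dyadic blocks of $f$ are $f_j=\Delta_jf$, and $B^\beta=\dot B^\beta_{2,1}(\R^d)$. A superscript $\lo$ or $\hi$ restricts a Besov norm to $j\le0$ or $j>0$. The relation $f\ls g$ means $f\le Cg$.

\section{Main results}

Hypotheses \asmp{A1}--\asmp{A4} and \asmp{B} are in force throughout. After a linear change of variables \cite[Appendix A]{QW}, we have $\nabla Q(0)=\operatorname{diag}(0,\Theta)$ with $\Theta$ invertible, and $r_1(0)=e_1$. We use the partially normalized coordinates of \cite{QW},
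\[
U=(s,w),\qquad w=(w^\mC,w^\mD)\in\R^{r-1}\times\R^{n-r},
\]
in which $u$ is the point reached from $(0,w)$ by following the flow of $r_1$ for time $s$. We call $s$ the undamped, $w^\mC$ the diffusive and $w^\mD$ the damped component. Let $\Gamma=\{w=0\}$ be the integral curve of $r_1$ through $0$. The weak and the strong degeneracy conditions of \cite{QW} are:
\begin{itemize}
\item[\asmp{WD}] $\nabla Q\,r_1=0$ and $\nabla\lambda\,r_1=0$ on $\Gamma$.
\item[\asmp{D}] $\nabla Q\,r_1=0$ and $\nabla\lambda\,r_1=0$ identically.
\end{itemize}
For $d=2$, \cite{QW} also uses the condition \asmp{D3}: $l_1(0)\nabla Q(0)=0$. We replace \asmp{D} by an inequality.
\begin{itemize}
\item[\asmp{N}] $|\nabla Q\,r_1|+|\nabla\lambda\,r_1|\le C\big(|Q(u)|+\operatorname{dist}(u,\Gamma)^2\big)$ near $u=0$.
\end{itemize}
We shall see that $\asmp{D}\Rightarrow\asmp{N}\Rightarrow\asmp{WD}$, and that neither implication can be reversed.

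\begin{thm}\label{T1}
Let $d\ge2$, $\ell>d/2+1$ and $1\le p\le2$. Assume one of the following.
\begin{itemize}
\item[(a)] \asmp{WD} holds and $p<d/2$. Put $\sigma=d/2$.
\item[(b)] \asmp{N} holds and $p<d$. Put $\sigma=d/2+1$ if $d\ge3$, and fix any $\sigma\in(3-2/p,2)$ if $d=2$.
\end{itemize}
If $K_0=\norm{u_0}_{H^\ell}+\norm{w_0^\mC}_{L^p}$ is small enough, then \eqref{sys} has a unique global solution $u\in C([0,\infty);H^\ell)$, and
\begin{equation}\label{energy}
\sup_{t\ge0}\norm{u(t)}_{H^\ell}^2+\int_0^\infty\big(\norm{w^\mD}_{H^\ell}^2+\norm{\nabla w^\mC}_{H^{\ell-1}}^2\big)\,dt\ls K_0^2 .
\end{equation}
Suppose further that $(d,p)\ne(2,1)$ and that $K_1=K_0+\norm{w_0^\mD}_{L^{p^*}}$ is finite, where $p^*=\min\{2,dp/(d-p)\}$. Then, with $\gamma=d(1/p-1/2)$,
\begin{equation}\label{decay}
\begin{aligned}
\norm{\Lambda^\alpha w^\mC(t)}_{H^{\ell-\alpha}}&\ls K_1(1+t)^{-(\gamma+\alpha)/2},&&0\le\alpha<\sigma,\\
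\norm{\Lambda^\alpha w^\mD(t)}_{H^{\ell-\alpha}}&\ls K_1(1+t)^{-(\gamma+\alpha+1)/2},&&0\le\alpha<\sigma-1 .
\end{aligned}
\end{equation}
For $d\ge3$ the upper endpoints are allowed.
\end{thm}

\begin{remark}
The range of $p$ in {\rm(a)} is that of \cite[Theorem 1]{QW}. Compared with \cite[Theorems 2 and 3]{QW}, part {\rm(b)} weakens \asmp{D} to \asmp{N} and removes the restriction $p<2d/(d+6-2\ell)$ for $\ell\le3$. In the plane it also removes \asmp{D3} and the additional integrability of $s_0$. In neither part is $w_0^\mD$ required to be small in $L^{p^*}$, and the bound $\alpha\le d(1-1/p)+1$ of \cite[Theorems 1 and 2]{QW} disappears. For $(d,p)=(2,1)$ we obtain global existence, but only the decay rates that correspond to $p>1$.
\end{remark}

The underlying existence result holds at critical regularity.

\begin{thm}\label{T2}
Assume one of the following.
\begin{itemize}
\item[(a)] \asmp{WD} holds, $d\ge3$, and $\norm{u_0}_{B^{d/2-1}\cap B^{d/2+1}}+\norm{w_0^\mC}_{B^{d/2-2}}$ is small enough.
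\item[(b)] \asmp{N} holds, $d\ge2$, and $\norm{u_0}_{B^{d/2-1}\cap B^{d/2+1}}$ is small enough.
\end{itemize}
Then \eqref{sys} has a unique solution in $C_b([0,\infty);B^{d/2-1}\cap B^{d/2+1})$. Its norm is at most a constant times the stated norm of the data.
\end{thm}

In the plane, the weak conditions give almost global existence.

\begin{thm}\label{T3}
Let $d=2$, $\ell>2$, and assume \asmp{WD}. If $\eps=\norm{u_0}_{H^\ell\cap L^1}$ is small enough, then the solution exists and satisfies $\norm{u(t)}_{H^\ell}\ls\eps$ for $0\le t\le\exp(c\eps^{-2})$.
\end{thm}

The next two theorems show that these results are sharp. A solution is said to \emph{blow up} if its $W^{1,\infty}$ norm becomes unbounded in finite time.

\begin{thm}\label{T4}
For every $d\ge2$ there is a system satisfying \asmp{A1}--\asmp{A4}, \asmp{B}, \asmp{WD} and \asmp{D3} with the following properties.
\begin{itemize}
\item[(i)] If $d=2$, there is $U_*\in C_c^\infty$ such that, for small $\eps>0$, the solution with $U_0=\eps U_*$ blows up before time $\exp(C\eps^{-2})$.
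\item[(ii)] If $d\ge3$, there is a sequence of $C_c^\infty$ data whose solutions blow up, and which tends to zero in $L^p$, $\dot B^{d/2-2}_{2,\varrho}$ and $B^\beta$ for all $p\ge d/2$, $\varrho>1$ and $\beta>d/2-2$.
\end{itemize}
\end{thm}

\begin{thm}\label{T5}
For every $d\ge2$ there is a system satisfying \asmp{A1}--\asmp{A4}, \asmp{B}, \asmp{D} and \asmp{D3} with the following property. For any $\varrho>1$ and $\ell>d/2+1$ there are $C_c^\infty$ data, arbitrarily small in $\dot B^{d/2-1}_{2,\varrho}\cap\dot H^\ell$, whose solutions blow up. In particular, for $d=2$, blow-up occurs for arbitrarily small data in $H^\ell$.
\end{thm}

Hence neither the regularity index nor the summation index of the low frequency assumption on $w_0^\mC$ in Theorem \ref{T2} can be raised. Theorems \ref{T1}, \ref{T4} and \ref{T5} together give the following classification.

\begin{cor}
Let $d\ge2$, $\ell>d/2+1$ and $1\le p\le2$. Smallness of $\norm{u_0}_{H^\ell}+\norm{w_0^\mC}_{L^p}$ implies global existence for all systems satisfying \asmp{WD} if and only if $p<d/2$. It does so for all systems satisfying \asmp{D} if and only if $p<d$. The same is true with the norm $\norm{u_0}_{H^\ell\cap L^p}$.
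\end{cor}

\begin{remark}
The damped non-isentropic Euler system satisfies \asmp{D} \cite[Section 10]{QW}, and there $w^\mC$ is a function of the pressure. So small $H^\ell$ perturbations are global for all $\ell>d/2+1$ when $d\ge3$. When $d=2$ it suffices that the pressure perturbation also be small in some $L^p$, $p<2$. Our sharpness statements concern classes of systems. They do not assert blow-up for the Euler system.
\end{remark}

We now describe the proofs. The existence argument follows the frequency-localized approach of \cite{CD,BCT}. Its central quantity is $z=(\nabla w,w^\mD)$, which we bound in $L^1_tB^{\sigma-1}$. The undamped component acts on the low frequencies of $w$ as a small coefficient, and is at worst critical for the parabolic scaling. It is estimated without loss of derivatives by applying a left eigenvector to each dyadic block of $U$. No decay rate is needed to close the estimates.

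In the example for Theorem \ref{T4}, $s$ solves a Burgers equation whose coefficient is a diffusion wave. Linear degeneracy rules out this mechanism, and Theorem \ref{T5} needs three stages. First, a weak incompressible flow, spread over many scales, compresses a small oscillating profile of $s$ by an arbitrary factor. Next, on the resulting short scale the damping is negligible, and the profile amplifies a pair of counter-propagating waves exponentially. Finally, one of these waves leaves the profile and breaks. The amplification is a resonance of the kind studied by Majda and Rosales \cite{MR}, and its linearization is the Zakharov--Shabat operator \cite{ZS}. In passing to nonlinear growth we control a high norm by a low one, as Guo and Strauss do in \cite{GS}.

Section \ref{S3} contains the structural analysis. Sections \ref{S4} and \ref{S5} give the energy and the low frequency estimates, and Section \ref{S6} proves Theorems \ref{T1}--\ref{T3}. The counterexamples are constructed in Sections \ref{S7} and \ref{S8}. The appendix lists the Besov space inequalities that we use.

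\section{Structural analysis}\label{S3}

In Sections \ref{S3}--\ref{S6}, $O(1)$ denotes a smooth tensor-valued function of $U$, and $O(U)$ denotes one that vanishes at $U=0$. We put $D_t=\p_t+\lambda^k(U)\p_k$.

\begin{lem}\label{structure}
After a linear change of $w$ that preserves the splitting $(w^\mC,w^\mD)$, the system reads
\begin{align}
\p_tw+\sA^k(U)\p_kw&=(0,q)+O(U)q,\qquad q=\Theta w^\mD+g(U),\label{weq}\\
D_ts+b(U)\cdot D_tw&=O(U)q.\label{seq}
\end{align}
Here $\Theta+\Theta^T<0$, the matrices $\sA^k$ have a common smooth symmetrizer $H^\flat(U)$ with $H^\flat(0)=I$, and no eigenvector $y$ of $\omega_k\sA^k(0)$ has $y^\mD=0$. Condition \asmp{N} implies \asmp{WD}, and
\begin{align}
g&=O(U)w,&\p_s\lambda&=O(1)w&&\text{under }\asmp{WD},\label{gW}\\
g&=O(U)w^\mD+O(1)\,w\otimes w,&\p_s\lambda&=O(1)w^\mD+O(1)\,w\otimes w&&\text{under }\asmp{N}.\label{gN}
\end{align}
\end{lem}

\begin{proof}
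Let $J=\p u/\p U$ and $q=Q^\mD(u(U))$. Then $J(0)=I$ and $Je_1=r_1$. The system for $U$ has the source $J^{-1}(0,q)=(0,q)+O(U)q$ and matrices $\widetilde A^k=J^{-1}A^kJ$ with $\widetilde A^ke_1=\lambda^ke_1$. Its last $n-1$ rows give \eqref{weq}.

The entropy provides a positive definite symmetrizer $H(U)$ with $H(0)=\nabla^2\eta(0)$. The quadratic part of \asmp{A3} is
\[
x\cdot H(0)(0,\Theta x^\mD)\le-c|\Theta x^\mD|^2,\qquad x\in\R^n.
\]
The left side is affine in the first $r$ components of $x$. Hence $H(0)$ is block diagonal on $\R^r\times\R^{n-r}$, and its lower block $H^\mD$ satisfies $H^\mD\Theta+\Theta^TH^\mD<0$.

By the symmetry of $H\widetilde A^k$, the row $l=e_1^TH/H_{11}=(1,b)$ satisfies $l\widetilde A^k=\lambda^kl$. Since $b^\mD(0)=0$, multiplying the system by $l$ gives \eqref{seq}.

Let $H^\flat$ be the Schur complement of $H_{11}$ in $H$. For $x=(x_1,y)$ and $x'=(x_1',y')$,
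\[
x'\cdot H\widetilde A^kx=H_{11}\lambda^k(lx')(lx)+y'\cdot H^\flat\sA^ky .
\]
So $H^\flat\sA^k$ is symmetric. The matrix $H^\flat(0)$ is block diagonal with lower block $H^\mD$, and we replace $w$ by $H^\flat(0)^{1/2}w$, transforming $q,\Theta,b$ accordingly. If $y$ were an eigenvector of $\omega_k\sA^k(0)$ with $y^\mD=0$, then $(-b(0)\cdot y,y)$ would be an eigenvector of $\omega_k\widetilde A^k(0)$ contradicting \asmp{A4}.

Condition \asmp{WD} says that $q(s,0)=0$ and $\p_s\lambda(s,0)=0$, which gives \eqref{gW}. Condition \asmp{N} reads $|\p_sq|+|\p_s\lambda|\ls|q|+|w|^2$. Setting $w=0$ and using Gronwall's lemma in $s$, we obtain \asmp{WD}. Linearizing the inequality in $w^\mC$ at $w=0$ then gives
\[
|\p_s\p_{w^\mC}q(s,0)|+|\p_s\p_{w^\mC}\lambda(s,0)|\ls|\p_{w^\mC}q(s,0)| .
\]
As $\p_{w^\mC}q(0)=0$, both sides vanish by Gronwall's lemma. Taylor's formula in $w$ yields \eqref{gN}.
\end{proof}

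By \cite[Theorem 1.1]{SK}, there is a smooth, odd, real skew-symmetric matrix $K(\omega)$ such that $K(\omega)\omega_k\sA^k(0)+\operatorname{diag}(0,I_{n-r})$ has positive definite symmetric part. Put
\[
\mathcal K(\xi)=-i\kappa_0|\xi|(1+|\xi|^2)^{-1}K(\xi/|\xi|).
\]
For small $\kappa_0>0$, Young's inequality shows that solutions of the linearization of \eqref{weq} satisfy
\begin{equation}\label{hypo}
\p_t\big(|\hat w|^2+\langle\mathcal K\hat w,\hat w\rangle\big)\le-\frac{c|\xi|^2}{1+|\xi|^2}|\hat w|^2,\qquad|\mathcal K|\le\tfrac12 .
\end{equation}

\section{Energy estimates}\label{S4}

In this section and the next, $U$ is a solution on $[0,T]$ that is continuous with values in $B^\beta$ for every $\beta>-a$. We measure high frequencies in $\F=\dot B^\ell_{2,\varrho}$, where either $(\ell,\varrho)=(a+1,1)$, or $\ell>a+1$ and $\varrho=2$. We measure low frequencies in $\E=B^{a-1}$. When $d=2$ we also allow $\E=L^2$ and $\E=B^{-1/2}$. In every case
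\[
\E\cap\F\subset\dot B^{a-1}_{2,\infty}\cap B^a\cap B^{a+1},
\]
and $B^a$ acts on $\E$ by multiplication. We assume that
\[
X=\sup_{0\le t\le T}\norm{U(t)}_{\E\cap\F}
\]
is small. Then $\norm{O(U)}_{\E\cap\F}\ls X$ by Lemma \ref{tools}. Set
\[
z=(\nabla w,w^\mD),\qquad \cD=\norm z_{B^a}+\norm w_\F,\qquad
\cW=\begin{cases}\norm w_{B^a}&\text{when working under }\asmp{WD},\\0&\text{when working under }\asmp{N}.\end{cases}
\]

\begin{prop}\label{high}
For $0\le t\le T$,
\begin{align}
\norm{w(t)}^\hi_\F&\ls e^{-ct}\norm{w_0}_\F+X\int_0^te^{-c(t-\tau)}(\cD+\cW)\,d\tau,\label{whigh}\\
\norm{s(t)}_{\E\cap\F}&\ls\norm{U_0}_{\E\cap\F}+\norm{w(t)}_{\E\cap\F}+X\int_0^t(\cD+X\cW)\,d\tau.\label{sest}
\end{align}
\end{prop}

\begin{proof}
The spaces $\A=B^a\cap\dot B^{\ell-1}_{2,\varrho}$ and $\A^+=B^a\cap\F\subset\A$ are algebras. We have
\[
\norm U_{\A^+}+\norm{\nabla U}_\A\ls X,\qquad\norm{w^\mD}_{\A^+}+\norm{\nabla w}_\A\ls\cD,\qquad\norm w_{\A^+}^2\ls X\cD.
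\]
The last bound uses $\norm w_{B^a}^2\ls\norm w_{\dot B^{a-1}_{2,\infty}}\norm{\nabla w}_{B^a}$. Since $\nabla_x\lambda=\p_s\lambda\,\nabla s+\p_w\lambda\,\nabla w$, Lemma \ref{structure} gives
\begin{equation}\label{coeff}
\norm g_{\A^+}\ls X(\cD+\cW),\qquad\norm q_{\A^+}+\norm{\nabla_x\lambda}_\A+\norm{D_tU}_\A\ls\cD+X\cW .
\end{equation}

For $j>0$, equation \eqref{weq} gives $\p_tw_j+\sA^k(U)\p_kw_j=(0,\Theta w_j^\mD)+R_j$, where
\[
R_j=[\sA^k(U),\Delta_j]\p_kw+\Delta_j\big((0,g)+O(U)q\big).
\]
By \eqref{coeff} and \eqref{comm1}, the $l^\varrho$ norm of $2^{j\ell}\norm{R_j}_{L^2}$ is $\ls X(\cD+\cW)$. Consider
\[
\mathcal E_j^2=\int w_j\cdot\big(H^\flat(U)+\mathcal K(D)\big)w_j\,dx\simeq\norm{w_j}_{L^2}^2 .
\]
We differentiate in time and compare with \eqref{hypo}. The matrices $H^\flat\sA^k$ are symmetric, $\mathcal K$ has order $-1$, and $\norm{(U,\nabla U,\p_tU)}_{L^\infty}\ls X$. Hence the variable coefficients contribute at most $CX\mathcal E_j^2$, which is absorbed. We get $\mathcal E_j'+c\mathcal E_j\ls\norm{R_j}_{L^2}$, and \eqref{whigh} follows from Minkowski's inequality.

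For every $j\in\mathbb Z$, equation \eqref{seq} gives
\[
D_t(s_j+b\cdot w_j)=[\lambda^k,\Delta_j]\p_ks+b\cdot[\lambda^k,\Delta_j]\p_kw+[b,\Delta_j]\cdot D_tw+D_tb\cdot w_j+\Delta_j(O(U)q).
\]
Take $L^2$ norms on the right, multiply by $2^{j\ell}$ and take the $l^\varrho$ norm. By \eqref{coeff} and \eqref{comm1}, the result is $\ls X(\cD+X\cW)$. The term $\norm{\Div_x\lambda}_{L^\infty}\norm{U_j}_{L^2}$, which appears in the $L^2$ estimate for $D_t$, obeys the same bound. This proves the $\F$ part of \eqref{sest}.

For the $\E$ part, write $D_t(s+b(0)\cdot w)=O(U)(q,D_tw)$. The right side is $\ls X(\cD+X\cW)$ in $\E$. We localize in frequency and conclude with \eqref{comm2} and \eqref{coeff}.
\end{proof}

\section{Low frequency and decay estimates}\label{S5}

\subsection{Linear estimates}
We rewrite \eqref{weq} as $\p_tw+\sA^k(0)\p_kw-(0,\Theta w^\mD)=f$, where
\begin{equation}\label{fform}
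f=(0,g)+O(U)(z,g).
\end{equation}
For $j\le0$ and a small fixed $c>0$, define $F_j=\norm{f_j^\mC}_{L^2}+2^j\norm{f_j^\mD}_{L^2}$ and
\begin{align*}
Y_j(t)&=e^{-c4^jt}\big(\norm{w_{0,j}^\mC}_{L^2}+2^j\norm{w_{0,j}^\mD}_{L^2}\big)+\int_0^te^{-c4^j(t-\tau)}F_j\,d\tau,\\
W_j(t)&=e^{-ct}\norm{w_{0,j}^\mD}_{L^2}+\int_0^te^{-c(t-\tau)}\norm{f_j^\mD}_{L^2}\,d\tau .
\end{align*}

\begin{lem}\label{green}
For $j\le0$ we have $\norm{w_j^\mC}_{L^2}\ls Y_j$ and $\norm{z_j}_{L^2}\ls2^jY_j+W_j$.
\end{lem}

\begin{proof}
We recall the block bounds of \cite{BHN} for the symbol $\mathcal G(t,\xi)$ of the linear propagator, for bounded $\xi$. By \eqref{hypo}, $|\mathcal G|\ls e^{-c|\xi|^2t}$. The generator is $\operatorname{diag}(0,\Theta)$ plus a matrix of size $|\xi|$, it commutes with $\mathcal G$, and $|e^{t\Theta}|\le e^{-ct}$. Applying Duhamel's formula to the $\mD$ rows and to the $\mD$ columns, and decreasing $c$, we get
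\[
|\mathcal G^{\mC\mD}|+|\mathcal G^{\mD\mC}|\ls|\xi|e^{-c|\xi|^2t},\qquad|\mathcal G^{\mD\mD}|\ls e^{-ct}+|\xi|e^{-c|\xi|^2t}.
\]
Inserting these bounds in the equation for $\mathcal G^{\mD\mD}$ improves the second one to $e^{-ct}+|\xi|^2e^{-c|\xi|^2t}$. The lemma follows from Plancherel's theorem.
\end{proof}

\subsection{Time integrability}
We distinguish three cases.
\begin{itemize}
\item[(I)] \asmp{WD} holds, $d\ge3$, $\sigma=a$ and $\E=B^{a-1}$.
\item[(II)] \asmp{N} holds, $d\ge2$, $\sigma=a+1$ and $\E=B^{a-1}$.
\item[(III)] \asmp{N} holds, $d=2$, $1<\sigma<2$ and $\E=L^2$.
\end{itemize}
Put $\cD_\sigma=\norm z_{B^{\sigma-1}}+\norm w_\F$ and $I_0=\norm{U_0}_{\E\cap\F}+\norm{w_0^\mC}^\lo_{B^{\sigma-2}}$.

\begin{prop}\label{apriori}
In each case, if $X$ is small enough, then $X+\int_0^T\cD_\sigma\,dt\ls I_0$, uniformly in $T$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{nonlin}
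\norm g_{B^{\sigma-1}}+\norm{f^\mD}_{B^{\sigma-1}}+\norm{f^\mC}_{B^{\sigma-2}}\ls X\norm z_{B^{\sigma-1}} .
\end{equation}
In case (I), the bound for $g$ follows from \eqref{gW} and the product law $B^{a-1}\times B^a\to B^{a-1}$. In cases (II) and (III) it follows from \eqref{gN}, Lemma \ref{tools}(iv), and the fact that $B^a$ multiplies $B^{\sigma-1}$. This fact and \eqref{fform} also give the bound for $f^\mD$. For $f^\mC$ we use the law $\E\times B^{\sigma-1}\to B^{\sigma-2}$. It is Lemma \ref{tools}(i) in cases (I) and (II), where $d\ge3$ is needed in case (I), and it is Lemma \ref{tools}(ii) in case (III).

Since $\norm{w_0^\mD}^\lo_{B^{\sigma-1}}\ls\norm{U_0}_\E$, estimate \eqref{nonlin} implies
\begin{equation}\label{sumY}
\sum_{j\le0}2^{j(\sigma-2)}\Big(\sup_{[0,T]}Y_j+\int_0^T(4^jY_j+2^jW_j)\,dt\Big)\ls I_0+X\int_0^T\cD_\sigma\,dt .
\end{equation}
In all three cases $\cD+\cW\ls\cD_\sigma\ls\norm z^\lo_{B^{\sigma-1}}+\norm w^\hi_\F$. Lemma \ref{green}, \eqref{sumY} and \eqref{whigh} therefore give $\int_0^T\cD_\sigma\ls I_0+X\int_0^T\cD_\sigma$. Hence $\int_0^T\cD_\sigma\ls I_0$.

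Next, $\norm{w_j}_{L^2}\ls Y_j+W_j$ for $j\le0$. The contribution of $Y_j$ to $\norm w^\lo_\E$ is controlled by \eqref{sumY}. That of $W_j$ is $\ls I_0+X^2$, because $f^\mD=O(U)(w,\nabla w)$ satisfies $\norm{f^\mD}_\E\ls X^2$. Together with Proposition \ref{high}, this yields $X\ls I_0+X^2$.
\end{proof}

\subsection{Decay estimates}

\begin{prop}\label{decayprop}
Let the parameters be as in Theorem \ref{T1}, and let $\F=\dot H^\ell$. If $X$ and $K_0$ are small, then \eqref{energy} holds on $[0,T]$. So does \eqref{decay}, under its additional hypotheses. The constants do not depend on $T$.
\end{prop}

\begin{proof}
We are in case (I), in case (II) with $d\ge3$, or in case (III). The conditions on $p$ and $\sigma$ say that $\sigma+\gamma>2$. Bernstein's inequality gives $\norm{w_{0,j}^\mC}_{L^2}\ls2^{j\gamma}K_0$, so $I_0\ls K_0$. By \asmp{A3}, $\int\eta(u)\,dx$ does not increase. With Proposition \ref{apriori} we obtain
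\[
\delta:=\sup_{[0,T]}\norm U_{H^\ell}\ls K_0.
\]

\emph{Step 1: nonlinear terms.} Let $\varrho'=1$ if $d\ge3$ and $\varrho'=\infty$ if $d=2$. Put $Z=\norm z_{\dot B^{\sigma-1}_{2,\varrho'}}+\norm w_\F$, so that $\cD+\cW\ls Z$. We claim that
\begin{align}
\norm{f^\mD}_{L^2}&\ls\delta\norm z_{L^2},&F_j&\ls\delta\,2^{ja}\norm z_{L^2},\label{F1}\\
\norm{f^\mD}_{\dot B^{\sigma-1}_{2,\varrho'}}&\ls\delta Z,&F_j&\ls\delta\,2^{j(a+1-\sigma)}Z.\label{F2}
\end{align}
We have $\norm g_{L^2\cap L^{d/(d-1)}}\ls\delta\norm z_{L^2}$. For $d\ge3$ this follows from \eqref{gW} and $\norm w_{L^{2d/(d-2)}}\ls\norm{\nabla w}_{L^2}$. For $d=2$ it follows from \eqref{gN} and $\norm w_{L^4}^2\ls\norm w_{L^2}\norm{\nabla w}_{L^2}$. Thus $\norm{O(U)(z,g)}_{L^1\cap L^2}\ls\delta\norm z_{L^2}$, and Bernstein's inequality gives \eqref{F1}.

As in \eqref{nonlin}, both $g$ and $f^\mD$ are $\ls\delta Z$ in $\dot B^{\sigma-1}_{2,\varrho'}$. It follows that $O(U)(z,g)$ is $\ls\delta Z$ in $\dot B^{\sigma-1-a}_{2,\infty}$. Here we place $O(U)$ in $L^2$ and use Lemma \ref{tools}(ii), or $B^a\subset L^\infty$ in case (II). To get \eqref{F2} it remains to bound $g$ by $\delta Z$ in $\dot B^{\sigma-a}_{2,\infty}$. In case (I), $\norm g_{L^2}\ls\delta\norm w_{L^\infty}\ls\delta Z$. In case (II), $\norm{\nabla g}_{L^2}\ls\delta(\norm z_{L^\infty}+\norm w_{L^\infty}^2)\ls\delta Z$. In case (III), $a=1$ and the bound has already been proved.

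\emph{Step 2: proof of \eqref{energy}.} We have $\int_0^T\norm w_\F^2\le X\int_0^T\cD_\sigma\ls K_0^2$, so only the low frequencies of $z$ remain. By \eqref{F1}, the norm of $(W_j)$ in $L^2_tl^2$ is $\ls K_0+\delta\norm z_{L^2_tL^2}$. If $d\ge3$, the same bound holds for $(2^jY_j)$, since
\[
\norm{2^jY_j}_{L^2_t}\ls\norm{w_{0,j}}_{L^2}+\delta2^{j(a-1)}\norm z_{L^2_tL^2}.
\]
If $d=2$, we use $\norm{2^jY_j}_{L^2_t}\le\sup Y_j+4^j\int Y_j$ and \eqref{sumY}, where $\sigma<2$. In both cases Lemma \ref{green} gives $\norm z_{L^2_tL^2}\ls K_0$.

\emph{Step 3: proof of \eqref{decay}.} Let $\mu=(\sigma+\gamma)/2$ and
\[
\mathcal M=\sup_{0\le t\le T}\big\{(1+t)^\mu Z(t)+(1+t)^{(1+\gamma)/2}\norm{z(t)}_{L^2}\big\}.
\]
We show that, for some $c'>0$,
\begin{equation}\label{Yj}
Y_j(t)\ls(K_1+\delta\mathcal M)\,2^{j\gamma}\big(e^{-c'4^jt}+2^{j(a-1)}(1+4^jt)^{-\mu}\big).
\end{equation}
The initial term obeys this bound by Bernstein's inequality. Since $\gamma\le a$, $a\ge1$ and $(a,\gamma)\ne(1,1)$, estimate \eqref{F1} gives
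\[
\int_0^tF_j\,d\tau\ls\delta\mathcal M\,2^{ja}(1+t)^{(a-\gamma)/2}\le\delta\mathcal M\,2^{j\gamma}(1+4^jt)^{(a-\gamma)/2}.
\]
This handles the whole Duhamel integral when $4^jt\le1$, and the part over $[0,t/2]$ when $4^jt>1$. By \eqref{F2}, the part over $[t/2,t]$ is $\ls\delta\mathcal M\,2^{j(a-1-\sigma)}t^{-\mu}$. This proves \eqref{Yj}.

Summing \eqref{Yj}, we obtain
\begin{equation}\label{Ysum}
\sum_{j\le0}2^{j\alpha}Y_j\ls(K_1+\delta\mathcal M)(1+t)^{-(\alpha+\gamma)/2},\qquad-\gamma<\alpha<\sigma .
\end{equation}
For $\alpha=\sigma$ the same bound holds with the $l^{\varrho'}$ norm in place of the sum. We take $\alpha=1$ and $\alpha=\sigma$, estimate $W_j$ by \eqref{F1}--\eqref{F2}, and estimate the high frequencies by \eqref{whigh}. The result is $\mathcal M\ls K_1+\delta\mathcal M$, so $\mathcal M\ls K_1$.

The first line of \eqref{decay} now follows from \eqref{Ysum} and the decay of $Z$, or from \eqref{energy} if $\alpha=\gamma=0$. The second follows by interpolation between the two terms of $\mathcal M$.
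\end{proof}

\section{Proof of the existence theorems}\label{S6}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The norms of $u_0$ and $U_0$ in $\E\cap\F$ are comparable. Replace $U_0$ by $\sum_{|j|\le N}\Delta_jU_0$. The local theory of symmetrizable systems \cite{Majda} gives a solution in $H^\infty$, which continues as long as $U$ stays small in $W^{1,\infty}$. The nonlinear terms belong to $L^1$, so Duhamel's formula shows that the solution is continuous in every $B^\beta$, $\beta>-a$. By Proposition \ref{apriori} and a continuity argument it is global, with bounds independent of $N$. In the setting of Theorem \ref{T1}, Proposition \ref{decayprop} applies as well.

These solutions are uniformly Lipschitz in $(t,x)$. A subsequence converges locally uniformly to a solution with data $U_0$, and the bounds pass to the limit by Fatou's lemma. In the proof of Proposition \ref{high}, the supremum in time can be taken before summation over $j>0$. Together with $\p_tU\in L^\infty_t\E$, this gives continuity in $\E\cap\F$. Lipschitz solutions are unique by the $L^2$ energy estimate on truncated cones.
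\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As above, an a priori estimate suffices. Take $\E=B^{-1/2}$ and $\F=\dot H^\ell$, so that $L^1\cap H^\ell\subset\E\cap\F\subset H^\ell$. Here $\cW=\norm w_{B^1}$ and $\cD\ls\cD_{3/2}$. Put
\[
I=\int_0^T(\cD_{3/2}+X\cW)\,dt,\qquad\eps'=\eps+XI,\qquad L_T=\log(2+T).
\]
By \eqref{gW}, $\norm g_{B^{-1/2}\cap B^{1/2}}\ls X\cW$. The law $B^{-1/2}\times B^{1/2}\to\dot B^{-1}_{2,\infty}$ gives
\[
\norm{\Delta_j(f-(0,g))}_{L^2}\ls2^jX(\cD_{3/2}+X\cW),\qquad\norm{g_j}_{L^2}\ls2^{j/2}X\cW .
\]
Also $\norm{w_{0,j}}_{L^2}\ls2^j\eps$. Consequently
\[
\int_0^TY_j\ls2^j\min\{T,4^{-j}\}\eps'+2^{-j/2}X\!\int_0^T\!\cW,\qquad\int_0^T\big(W_j+\norm w^\hi_\F\big)\ls\eps'+X\!\int_0^T\!\cW .
\]
Since $\sum_{j\le0}\min\{4^jT,1\}\ls L_T$, Lemma \ref{green} yields
\[
\int_0^T\cD_{3/2}\ls\eps'+X\int_0^T\cW,\qquad\int_0^T\cW\ls L_T\eps'+X\int_0^T\cW .
\]
For small $X$ it follows that
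\begin{equation}\label{life1}
I\ls(\eps+XI)(1+XL_T).
\end{equation}

Because $\cW\ls X$, we also have $Y_j\ls2^j\eps'+2^{3j/2}\min\{I,4^{-j}X^2\}$. Hence $\sum_{j\le0}2^{-j/2}Y_j\ls\eps'+X\sqrt I$. The contributions of $W_j$ and of the high frequencies to $\norm w_{\E\cap\F}$ are $\ls\eps+X^2$. With \eqref{sest}, we conclude that
\begin{equation}\label{life2}
X\le C_0\eps+C_0X(X+I+\sqrt I).
\end{equation}

Suppose that $X\le4C_0\eps$ and $\eps^2L_T\le c_0$. If $c_0$ and $\eps$ are small, then \eqref{life1} gives $I\ls\eps+c_0$, and \eqref{life2} gives $X\le2C_0\eps$. A continuity argument completes the proof.
\end{proof}

\section{Blow-up under weak degeneracy}\label{S7}

Both counterexamples contain the linear symmetric system
\begin{equation}\label{fluid}
\p_t\rho+\Div m=0,\qquad\p_tm_i+\p_i\rho+\p_k\sT_{ik}=0,\qquad\p_t\sT_{ik}+\p_km_i=-\sT_{ik},
\end{equation}
for $(\rho,m,\sT)\in\R\times\R^d\times\R^{d\times d}$. Its characteristic speeds are $0,\pm1,\pm\sqrt2$. It satisfies the Kawashima condition: an eigenvector with $\sT=0$ would have $m\otimes\omega=0$, and then $\rho\omega=0$.

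\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: the system.} Define
\[
\mathbf t(s)=\big(\cos\tfrac{s^2}2,\sin\tfrac{s^2}2\big),\qquad\mathbf n(s)=\big(-\sin\tfrac{s^2}2,\cos\tfrac{s^2}2\big),\qquad\mathsf Z=\int_0^s\mathbf t+\rho\,\mathbf n(s).
\]
Then $d\mathsf Z=(1-s\rho)\mathbf t\,ds+\mathbf n\,d\rho$. So $(s,\rho)$ are coordinates near $\mathsf Z=0$, and $\nabla_{\mathsf Z}\rho=\mathbf n$. Take $G(u)=u=(\mathsf Z,m,\sT)$, and replace the first equation of \eqref{fluid} by
\[
\p_t\mathsf Z+\p_k\big(m_k\mathbf n(s)\big)=0 .
\]
The $k$th flux of the resulting system is the gradient of $\rho(\mathsf Z)m_k+\sum_im_i\sT_{ik}$. Thus $|u|^2/2$ is an entropy, and \asmp{A1}--\asmp{A3} hold.

Since $\mathbf n'=-s\mathbf t$, the system is equivalent to \eqref{fluid} together with
\begin{equation}\label{burgers}
(1-s\rho)\,\p_ts=s\,m\cdot\nabla s .
\end{equation}
This gives \asmp{A4}, \asmp{B} and \asmp{D3}, with $r_1=\p_s$, $l_1=ds$ and $U=(s,\rho,m,\sT)$. The source does not depend on $s$, and $\lambda=-sm/(1-s\rho)$ vanishes on $\Gamma$. Hence \asmp{WD} holds.

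\emph{Step 2: a blow-up criterion.} Fix $\zeta\in C_c^\infty$ with $\zeta(0)=0$ and $\nabla\zeta(0)=e_1$. Take
\[
s_0=\delta\zeta,\qquad\rho_0=0,\qquad m_0=\varphi e_1,\qquad\sT_0=0,\qquad\text{where }\delta>0,\ \hat\varphi\ge0 .
\]
The function $s$ is constant along characteristics, and $\norm{(\rho,m,\sT)}_{L^\infty}\ls\norm\varphi_{B^a}$. So the solution stays uniformly small for the data used below.

By \eqref{burgers}, $s(t,0)=0$, and $\p_t\nabla s=(m\cdot\nabla s)\nabla s$ at $x=0$. Therefore
\[
\p_1s(t,0)=\frac{\delta}{1-\delta M(t)},\qquad M(t)=\int_0^tm_1(\tau,0)\,d\tau,
\]
and $\delta M<1$ for as long as the solution is smooth. For $\mu>0$, the Fourier--Laplace transform $\tilde m$ of $m$ satisfies
\[
\Big(\mu+\frac{|\xi|^2}{1+\mu}+\frac{\xi\otimes\xi}{\mu}\Big)\tilde m=\hat\varphi\,e_1 .
\]
The part of $\tilde m$ parallel to $\xi$ contributes nonnegatively to $\tilde m_1$. Hence
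\begin{equation}\label{laplace}
\mu\int_0^\infty e^{-\mu t}M(t)\,dt\ge(2\pi)^{-d}\int\Big(1-\frac{\xi_1^2}{|\xi|^2}\Big)\frac{\hat\varphi(\xi)}{\mu+|\xi|^2}\,d\xi .
\end{equation}

\emph{Step 3: the data.} Fix a radial $\psi\in C_c^\infty$ with $\hat\psi\ge0$ and $\hat\psi(0)>0$.

For $d=2$, take $\delta=\eps$ and $\varphi=\eps\psi$. Suppose that the solution is smooth on $[0,T]$, $T\ge2$, and put $\mu=T^{-1/2}$. Since $M<1/\eps$ on $[0,T]$ and $|M(t)|\ls\eps t$ for all $t$, estimate \eqref{laplace} gives $c\eps\log T\le\eps^{-1}+C\eps$. This proves (i).

For $d\ge3$, take
\[
\delta=\frac1{\log N},\qquad\varphi=\frac{(\log N)^2}{N}\sum_{j=1}^N4^{-j}\psi(2^{-j}x).
\]
As $\mu\to0$, all terms of the sum contribute the same positive amount to \eqref{laplace}. So $\sup M\ge c(\log N)^2$, and the solution blows up when $N$ is large.

The sum defining $\varphi$ is bounded by $C\min\{1,|x|^{-2}\}$ and supported in $|x|\ls2^N$. Its norm is therefore $\ls N^{2/d}$ in $L^p$ for $p\ge d/2$. Since $\psi\in B^{a-2}$, scaling and Young's inequality for sequences bound its norm by $CN^{1/\varrho}$ in $\dot B^{a-2}_{2,\varrho}$. It is bounded in $B^\beta$ for $\beta>a-2$. This proves (ii).
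\end{proof}

\begin{remark}
This system does not satisfy \asmp{N}. If one drops $\sT$ and uses the equation $\p_tm+\nabla\rho=-m$, the same construction gives a system with $|\p_s\lambda|\simeq|m|=|Q|$. That system satisfies \asmp{N} but not \asmp{D}.
\end{remark}

\section{Blow-up under strong degeneracy}\label{S8}

This section proves Theorem \ref{T5}. The symbol $O(\cdot)$ now has its usual meaning, and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\subsection{The system}
Let $\phi(x)=x+(1-\cos x)/2$. Then $1/2\le\phi'\le3/2$, $\phi'(0)=1$, and $\phi''>0$ on $[-1,1]$. For $y=(s,V)\in\R\times\R^2$, define $v=v(y)\in\R^2$ by
\[
V_1=\phi(v_1)+sv_2,\qquad V_2=sv_1-v_2 .
\]
Since $V_1+sV_2=\phi(v_1)+s^2v_1$, the map $v$ is smooth on all of $\R^3$. The function
\[
\Psi(y)=V\cdot v-\int_0^{v_1}\phi+\tfrac12v_2^2-sv_1v_2
\]
vanishes to second order at $V=0$, and satisfies
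\[
\nabla\Psi=(-v_1v_2,\,v),\qquad\Psi''(dy,dy)=dv\cdot K\,dv,\qquad K=\begin{pmatrix}\phi'(v_1)&s\\s&-1\end{pmatrix}.
\]
So $\Psi''$ has one positive, one negative and one zero eigenvalue, and its kernel is $\{dv=0\}$.

For $\rho>-1$ we couple \eqref{fluid} with
\begin{equation}\label{LD}
\p_t\big((1+\rho)y\big)+\p_k(m_ky)+\p_1\nabla\Psi(y)=(0,-\sigma_3v),
\end{equation}
and take $G(u)=u=((1+\rho)s,\rho,m,\sT,(1+\rho)V)$. The function
\[
\eta=\tfrac12\big(\rho^2+|m|^2+|\sT|^2+(1+\rho)|y|^2\big)
\]
is an entropy with positive definite Hessian in $u$. Moreover,
\[
\nabla\eta\cdot Q=-|\sT|^2-v_1\phi(v_1)-v_2^2\le-\tfrac12|Q|^2,\qquad\nabla_{u^\mD}Q^\mD(0)=-I .
\]
Thus \asmp{A1}--\asmp{A3} hold.

In the variables $(\rho,m,\sT,y)$ the symbol is block diagonal. Its blocks are the symbol of \eqref{fluid} and $(m\cdot\omega+\omega_1\Psi'')/(1+\rho)$, so its eigenvalues and eigenvectors depend smoothly on the state. The kernel of $\Psi''$ gives left and right eigenvectors independent of $\omega$, with $\lambda=m/(1+\rho)$. The quantities $\rho,m,\sT,v$ are constant along $r_1$, and $l_1(0)=ds$. Hence \asmp{B}, \asmp{D} and \asmp{D3} hold. Finally, \asmp{A4} follows from the Kawashima condition for \eqref{fluid}.

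\subsection{An unstable profile}
Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\int\chi=\pi$. On $L^2(\R)^2$, consider
\[
L=-A(x)\p_x,\qquad A=(\sigma_3+s_*\sigma_1)^{-1},\qquad s_*(x)=2\eps\chi(\eps x)\cos2x .
\]

\begin{lem}\label{spectral}
There is $c_*>0$ with the following property. For every small $\eps>0$ there are numbers $\beta'<\beta<\beta''$ with $\beta\ge c_*\eps$, and a real projection $P\ne0$ of finite rank commuting with $e^{tL}$, such that
\begin{equation}\label{dichotomy}
\norm{e^{tL}(I-P)}\le C_\eps e^{\beta't},\qquad\norm{e^{-tL}P}\le C_\eps e^{-\beta''t},\qquad t\ge0 .
\end{equation}
Every real $v\ne0$ in the range of $P$ is smooth, and $\p_xv_1(x)>0$ for some arbitrarily large $x$.
\end{lem}

\begin{proof}
\emph{Step 1: compactness.} Rotate the unknown by the angle $\theta=\frac12\arctan s_*$, and use the variable $\xi$ given by $d\xi=(1+s_*^2)^{1/2}dx$. Then $L$ becomes $L_0+L_1$, with $L_0=-\sigma_3\p_\xi$ and $L_1=\theta_\xi\sigma_1$. The first component of $\mathcal U(t)f=\int_0^te^{(t-\tau)L_0}L_1e^{\tau L_0}f\,d\tau$ is
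\[
\int_0^t\theta_\xi(\xi-t+\tau)\,f_2(\xi-t+2\tau)\,d\tau ,
\]
and the second is similar. So $\mathcal U(t)$ has a bounded, compactly supported kernel. It follows that
\[
e^{tL}-e^{tL_0}=\mathcal U(t)+\int_0^te^{(t-\tau)L}L_1\mathcal U(\tau)\,d\tau
\]
is Hilbert--Schmidt. As $e^{L_0}$ is unitary, the analytic Fredholm theorem shows that the spectrum of $e^L$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity.

\emph{Step 2: an unstable eigenvalue.} The equation $Lv=\mu v$ reads $v'=-\mu(\sigma_3+s_*\sigma_1)v$. Put $\mu=i+\eps\nu$, $\tilde x=\eps x$ and $v=(e^{-\mu x}\alpha_1,e^{\mu x}\alpha_2)$. Then
\[
\frac{d\alpha_1}{d\tilde x}=-\mu\chi\,(1+e^{4i\tilde x/\eps})e^{2\nu\tilde x}\alpha_2,\qquad
\frac{d\alpha_2}{d\tilde x}=-\mu\chi\,(1+e^{-4i\tilde x/\eps})e^{-2\nu\tilde x}\alpha_1 .
\]
Solve with $\alpha(-\infty)=(0,1)$, and set $\mathcal Z_\eps(\nu)=\alpha_2(+\infty)$. This is an entire function of $\nu$, and each of its zeros with $\operatorname{Re}\nu>0$ gives an eigenvalue of $L$.

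The Picard series is dominated uniformly in $\eps$ and locally uniformly in $\nu$. By the Riemann--Lebesgue lemma and Vitali's theorem, $\mathcal Z_\eps$ converges locally uniformly to
\[
\mathcal Z_0(\nu)=\sum_{k\ge0}(-1)^k\int_{x_1<\dots<x_{2k}}\prod_{i=1}^k\chi(x_{2i-1})\chi(x_{2i})e^{-2\nu(x_{2i}-x_{2i-1})}\,dx .
\]
This function is real on $\R$, with $\mathcal Z_0(0)=\cos\pi=-1$ and $\mathcal Z_0(+\infty)=1$. So it has a zero $\nu_0>0$. By Hurwitz's theorem, $L$ has an eigenvalue with $\operatorname{Re}\mu\ge\eps\nu_0/2$ when $\eps$ is small.

Choose $\beta\in(\eps\nu_0/8,\eps\nu_0/4)$ such that the circle of radius $e^\beta$ avoids the spectrum of $e^L$. Let $P$ be the Riesz projection for the spectrum outside this circle. Then \eqref{dichotomy} follows from the spectral radius formula.

\emph{Step 3: oscillation.} The range of $P$ is spanned by generalized eigenfunctions of $L$ with $\operatorname{Re}\mu>\beta$. None of these eigenvalues is real. Indeed, a real eigenfunction would satisfy $(v\cdot\sigma_3v)'=-2\mu|v|^2$, and integration would give $v=0$.

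Let $v\ne0$ be real and in the range of $P$. To the right of $\operatorname{supp}s_*$, square integrability forces $v_2=0$, and $v_1$ is a finite sum of terms $cx^ke^{-\mu x}$ with nonreal $\mu$. This sum is not zero, because $v$ solves a linear ordinary differential equation with invertible leading coefficient. As $x\to\infty$, the leading part of $\p_xv_1$ is thus a positive function times a nonzero real trigonometric polynomial of mean zero. The last assertion follows.
\end{proof}

Define a bounded quadratic form on $L^2$ by
\[
\cQ(v)=\int_0^\infty\Big(e^{2\beta t}\norm{e^{-tL}Pv}_{L^2}^2-e^{-2\beta t}\norm{e^{tL}(I-P)v}_{L^2}^2\Big)dt .
\]
Differentiating along $e^{tL}$, we find for $v\in H^1$ that
\begin{equation}\label{Qform}
2\cQ(v,Lv)\ge2\beta\cQ(v)+\tfrac12\norm v_{L^2}^2,\qquad\cQ(v)\le C_\eps\norm{Pv}_{L^2}^2 .
\end{equation}
Choose a real $v_*\in C_c^\infty(\R)^2$ with $\cQ(v_*)>0$. Choose $R$ so that $s_*$ and $v_*$ are supported in $(-R,R)$.

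\subsection{Compression}
We identify the $x_1$ axis with $\R$. Suppose that $m$ is tangent to this axis, and let $\Xi_t$ be the flow of $m$ on it. For $h,T>0$, put
\[
\bar m(t,x)=m_1(T+ht,hxe_1),\qquad\bar s(t,x)=s_*\big(\Xi_{T+ht}^{-1}(hx)\big),\qquad\bar x(t)=h^{-1}\Xi_{T+ht}(R+1).
\]

\begin{lem}\label{compress}
Let $0<h<1$ and $\varrho>1$. There are $m_0\in C_c^\infty$ with $\norm{m_0}_{\dot B^{a-1}_{2,\varrho}\cap\dot H^\ell}\le h$, and $T>0$, with the following properties. The solution of \eqref{fluid} with data $(0,m_0,0)$ has $\rho=0$, the field $m$ is tangent to the axis, and for all $t\ge0$,
\begin{equation}\label{background}
\norm{\bar m}_{W^{2,\infty}}+\norm{\bar s-s_*}_{H^3}\le h,\qquad\int_0^\infty\norm{\bar m_x}_{W^{1,\infty}}dt\le1,\qquad R\le\bar x(t)\le R+2 .
\end{equation}
\end{lem}

\begin{proof}
With $\psi$ as in Section \ref{S7}, let $m_*=c(-\p_1\p_2^2\psi,\p_1^2\p_2\psi,0,\dots,0)$. Choose $c>0$ so that $\p_1(-\Delta)^{-1}m_{*,1}(0)=-1$. Take
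\[
m_0=\frac{\log(1/h)}N\sum_{j=N+1}^{2N}2^{-j}m_*(2^{-j}x).
\]
In the rest of this proof constants may depend on $h$. By scaling, the norm of $m_0$ is $\ls N^{1/\varrho-1}$ in $\dot B^{a-1}_{2,\varrho}$ and $\ls2^{-N}$ in $\dot H^\ell$.

Since $\Div m_0=0$, we have $\rho=0$ and $m_{tt}+m_t=\Delta m$, with $m_t(0)=0$. This equation preserves parity in each variable. So $m$ is tangent to the axis and $\Xi_t(0)=0$. It also gives
\[
|\hat m(t,\xi)|\ls e^{-ct|\xi|^2/(1+|\xi|^2)}|\hat m_0(\xi)|,\qquad\int_0^\infty\hat m\,dt=|\xi|^{-2}\hat m_0 .
\]
By scaling, $\sup_t\norm m_{W^{2,\infty}}\ls2^{-N}$, and
\[
\int_0^\infty\p_1m_1(t,0)\,dt=\log h,\qquad\int_0^\infty\norm{\nabla m}_{L^\infty}dt\ls1,\qquad\int_0^\infty\norm{\nabla^km}_{L^\infty}dt\ls2^{-N}\quad(k\ge2).
\]

Now $\Xi_t'=\exp\int_0^t\p_1m_1(\tau,\Xi_\tau)\,d\tau$. Hence $\Xi_t'(0)\to h$ as $t\to\infty$, and the derivatives of $\Xi_t$ of orders $2$, $3$ and $4$ are $\ls2^{-N}$, uniformly in $t$. Take first $N$ and then $T$ large. For all $t\ge T$, the map $h^{-1}\Xi_t$ is then as close as we wish to the identity in $C^4([-R-1,R+1])$. This gives \eqref{background}.
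\end{proof}

We can now choose the data. Fix $\zeta\in C_c^\infty(\R^{d-1})$ with $\zeta(0)=1$. The function $s_*(x_1)\zeta(x')$ tends to zero as $\eps\to0$ in $L^{3/2}$ and in every $H^k$, and hence in the norm of Theorem \ref{T5}. Let $s^0(t,x)$ be its transport by the field $m$ of Lemma \ref{compress}. Then $y=(s^0,0)$ is a global solution of \eqref{LD}.

At time $T$ prescribe
\[
s=s^0(T),\qquad v=\delta\,v_*(x_1/h)\zeta(x'),
\]
and solve the symmetric system \eqref{LD} backward in time. By continuous dependence and finite propagation speed, we can choose $\delta\in(0,h]$ so small that this solution exists on $[0,T]$, has compact support, and is within distance $h$ of $(s^0(0),0)$ at time $0$ in the norm of Theorem \ref{T5}. Its value at time $0$, together with $(0,m_0,0)$, is our datum. It lies in $C_c^\infty$, and it is arbitrarily small when $\eps$ and $h$ are small.

Fix a small $\eps$. We shall prove that the solution blows up for all small $h$. \emph{Suppose, to the contrary, that it is global and smooth along a sequence $h\to0$.} Constants below do not depend on $h$.

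\subsection{Nonlinear growth}
Since $m$ is tangent to the axis, \eqref{LD} restricts to a closed system there. We evaluate the solution at $(T+ht,hxe_1)$ and put $D=\p_t+\bar m\p_x$. Then
\begin{equation}\label{line}
Ds=(v_1v_2)_x,\qquad DV+v_x=-h\sigma_3v,\qquad(s,v)|_{t=0}=(\bar s(0),\delta v_*),
\end{equation}
and $D\bar s=0$. Using $DV=K\,Dv+\sigma_1v\,Ds$, we get
\begin{equation}\label{veq}
v_t+\mathcal Av_x=-hK^{-1}\sigma_3v,\qquad\mathcal A=\bar m+K^{-1}M,\qquad M=I+\sigma_1v\otimes\sigma_1v .
\end{equation}
The matrix $M\mathcal A$ is symmetric. Let $[0,t_*)$ be the maximal interval on which
\[
\norm v_{H^2}<h^{1/2},\qquad\norm{s-\bar s}_{H^2}<h^{1/4}.
\]
On this interval $\mathcal A-A=O(h^{1/4})$ in $H^2+W^{2,\infty}$. In particular,
\begin{equation}\label{close}
\norm{v_t-Lv}_{L^2}\ls h^{1/4}\norm v_{H^1}.
\end{equation}

\begin{lem}\label{growth}
For small $h$, the time $t_*$ is finite, and $t_*\to\infty$ as $h\to0$. Moreover,
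\[
\norm{Pv(t_*)}_{L^2}\gtrsim h^{1/2},\qquad\int_0^{t_*}e^{2\beta(t_*-t)}\norm{v(t)}_{H^2}^2\,dt\ls h .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a corrected $H^2$ energy.} Let $\mathcal R$ denote any quantity bounded by
\[
(C_0\eps^2+Ch^{1/4})\norm v_{H^2}^2+C\norm v_{H^1}\norm v_{H^2},
\]
with $C_0$ independent of $\eps$. We have $A=\sigma_3+O(\eps)$, $s_*'=O(\eps)$ and $A'=s_*'\sigma_1+O(\eps^2)$. Differentiating \eqref{veq} twice and integrating by parts gives
\[
\frac d{dt}\int v_{xx}\cdot Mv_{xx}=\int v_{xx}\cdot\big(M_t+(M\mathcal A)_x-4M\mathcal A_x\big)v_{xx}+\mathcal R=-3\int s_*'\,v_{xx}\cdot\sigma_1v_{xx}+\mathcal R .
\]
Since $\sigma_1\sigma_3$ is skew-symmetric, we also have
\[
\frac d{dt}\int s_*'\,v_x\cdot\sigma_1\sigma_3v_{xx}=-2\int s_*'\,v_{xx}\cdot\sigma_1\sigma_3v_{xt}+\mathcal R=2\int s_*'\,v_{xx}\cdot\sigma_1v_{xx}+\mathcal R .
\]
Thus the functional
\[
\mathcal E=\int\big(v_{xx}\cdot Mv_{xx}+\tfrac32s_*'\,v_x\cdot\sigma_1\sigma_3v_{xx}+|v|^2\big)\,dx
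\]
satisfies $\mathcal E'=\mathcal R$. It is equivalent to $\norm v_{H^2}^2$, uniformly for small $\eps$ and $h$. Recall that $\beta\ge c_*\eps$. If $\eps$ was fixed small enough and $h$ is small, interpolation gives
\begin{equation}\label{Egrowth}
\mathcal E'\le\beta\mathcal E+C_1\norm v_{L^2}^2 .
\end{equation}

\emph{Step 2: an invariant cone.} Put $\cF=\cQ(v)-\kappa\mathcal E$. Choose $\kappa>0$, independent of $h$, so small that $\kappa C_1\le1/2$ and $\cF(0)>0$. This is possible because $v(0)=\delta v_*$ and $\cQ(v_*)>0$. By \eqref{Qform}, \eqref{close} and \eqref{Egrowth},
\[
\cF'\ge2\beta\cF+\kappa\beta\mathcal E-Ch^{1/4}\norm v_{H^2}^2\ge2\beta\cF+c\norm v_{H^2}^2 .
\]
So $\cF$ stays positive and grows exponentially. Since $\cF\ls h$ on $[0,t_*)$, the time $t_*$ is finite, and integration gives the integral bound in the lemma. Positivity of $\cF$ and \eqref{Qform} give
\begin{equation}\label{cone}
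\norm v_{H^2}\ls\norm{Pv}_{L^2}\qquad\text{on }[0,t_*].
\end{equation}

\emph{Step 3: the profile hardly changes.} The difference $\tilde y=(s-\bar s,V)$ satisfies $D\tilde y+\p_x\nabla\Psi(y)=(0,-h\sigma_3v)$. We claim that
\begin{equation}\label{back}
\frac d{dt}\norm{\tilde y}_{H^2}^2\ls\norm{\bar m_x}_{W^{1,\infty}}\norm{\tilde y}_{H^2}^2+\norm v_{H^2}^2 .
\end{equation}
Only the flux term needs comment. At top order, integration by parts gives
\[
\int\tilde y_{xx}\cdot\p_x^3\nabla\Psi(y)=\int\Big(\tfrac52\Psi'''(y_x,y_{xx},y_{xx})+\Psi''''(y_x,y_x,y_x,y_{xx})-\bar s_{xxx}(v_1v_2)_{xx}\Big).
\]
Because $\Psi$ vanishes to second order at $V=0$, each term contains at least two factors among $V$, $v$ and their derivatives. Since $\norm y_{H^2}+\norm{\bar s}_{H^3}\ls1$ and $\norm V_{H^2}\simeq\norm v_{H^2}$, the integral is $O(\norm v_{H^2}^2)$. The lower orders are treated in the same way, and \eqref{back} follows.

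By \eqref{back}, \eqref{background} and Step 2, $\norm{s-\bar s}_{H^2}\ls h^{1/2}$ on $[0,t_*]$. For small $h$ we must therefore have $\norm{v(t_*)}_{H^2}=h^{1/2}$, and \eqref{cone} gives the lower bound on $Pv(t_*)$. Finally, $\mathcal E(0)\ls h^2$ and $\mathcal E'\ls\mathcal E$, so $t_*\gtrsim\log(1/h)$.
\end{proof}

\begin{lem}\label{slope}
Along a subsequence, there are $x_*>R+2$ and $c>0$, independent of $h$, such that $\p_xv_1(t_*,x_*)\ge ch^{1/2}$.
\end{lem}

\begin{proof}
The functions $h^{-1/2}v(t_*+t)$, $-t_*\le t\le0$, are bounded in $H^2$ and uniformly Lipschitz in time with values in $L^2$. A subsequence converges weakly in $H^2$, for every $t\le0$, to a function $v^\infty(t)$. By \eqref{close}, $\p_tv^\infty=Lv^\infty$. Since $P$ has finite rank, Lemma \ref{growth} gives
\[
Pv^\infty(0)\ne0,\qquad\int_{-\infty}^0e^{2\beta|t|}\norm{v^\infty(t)}_{L^2}^2\,dt<\infty .
\]
By \eqref{dichotomy}, $\norm{(I-P)v^\infty(0)}_{L^2}\ls e^{\beta|t|}\norm{v^\infty(t)}_{L^2}$ for all $t\le0$. Hence $(I-P)v^\infty(0)=0$. By Lemma \ref{spectral}, $\p_xv_1^\infty(0,x_*)>0$ for some $x_*>R+2$. Weak convergence in $H^2(\R)$ implies pointwise convergence of first derivatives, which proves the lemma.
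\end{proof}

\subsection{Formation of the singularity}
We first show that, for all $t\ge0$,
\begin{equation}\label{simple}
s=v_2=0\qquad\text{for }x\ge\bar x(t).
\end{equation}
This holds at $t=0$. From \eqref{line} and $V_2=sv_1-v_2$,
\[
Dv_2-(1+v_1^2)\p_xv_2=v_1v_2\,\p_xv_1+s\,Dv_1-hv_2=O(|s|+|v_2|).
\]
Combining this with the equation for $s$, we get
\[
D\Big(s-\frac{v_1v_2}{1+v_1^2}\Big)=O(|s|+|v_2|).
\]
The constants here may depend on the solution, but they are finite on bounded time intervals. The curve $x=\bar x(t)$ is a trajectory of $\bar m$. Hence the backward characteristics of both equations remain in the region $x\ge\bar x(t)$, and Gronwall's lemma proves \eqref{simple}.

In this region, $v_1$ therefore solves the scalar equation
\[
\p_tv_1+\Big(\bar m+\frac1{\phi'(v_1)}\Big)\p_xv_1=-\frac{hv_1}{\phi'(v_1)} .
\]
Its forward characteristic from $(t_*,x_*)$ remains in the region. Along it $|v_1|$ does not increase, so $|v_1|\le1$. By \eqref{background}, the slope $\vartheta=\p_xv_1$ satisfies
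\[
\vartheta'=\frac{\phi''(v_1)}{\phi'(v_1)^2}\,\vartheta^2+O(h)\,\vartheta\ge c\vartheta^2-Ch|\vartheta|
\]
along this characteristic. By Lemma \ref{slope}, $\vartheta(t_*)\ge ch^{1/2}$. For small $h$, the slope thus becomes infinite in finite time. This contradicts global smoothness, and Theorem \ref{T5} is proved. \qed

\appendix

\section{Analytic tools}

\begin{lem}\label{tools}
Let $a=d/2$ and $1\le\varrho\le\infty$.
\begin{itemize}
\item[(i)] If $\alpha,\beta\le a$ and $\alpha+\beta>0$, then $\norm{fg}_{B^{\alpha+\beta-a}}\ls\norm f_{B^\alpha}\norm g_{B^\beta}$. If $\alpha+\beta=0$, the same holds with $\dot B^{-a}_{2,\infty}$ on the left.
\item[(ii)] If $\alpha,\beta<a$ and $\alpha+\beta>0$, then $\norm{fg}_{\dot B^{\alpha+\beta-a}_{2,\varrho}}\ls\norm f_{\dot B^\alpha_{2,\infty}}\norm g_{\dot B^\beta_{2,\varrho}}$.
\item[(iii)] If $|\beta|<a$, then $\norm{fg}_{\dot B^\beta_{2,\varrho}}\ls\norm f_{B^a}\norm g_{\dot B^\beta_{2,\varrho}}$.
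\item[(iv)] If $\beta>0$, then $\norm{f\otimes f}_{\dot B^\beta_{2,\varrho}}\ls\norm f_{\dot B^{a-1}_{2,\infty}}\norm{\nabla f}_{\dot B^\beta_{2,\varrho}}$.
\item[(v)] If $\beta>0$, then $B^a\cap\dot B^\beta_{2,\varrho}$ is an algebra. For $f$ in this space and smooth $\Phi$ with $\Phi(0)=0$, one has $\norm{\Phi(f)}_{\dot B^\beta_{2,\varrho}}\le C(\norm f_{L^\infty})\norm f_{\dot B^\beta_{2,\varrho}}$.
\end{itemize}
Moreover, for $\ell>1$ and $|\beta|<a$,
\begin{align}
\big\lVert2^{j\ell}\norm{[f,\Delta_j]g}_{L^2}\big\rVert_{l^\varrho}&\ls\norm{\nabla f}_{L^\infty}\norm g_{\dot B^{\ell-1}_{2,\varrho}}+\norm g_{L^\infty}\norm{\nabla f}_{\dot B^{\ell-1}_{2,\varrho}},\label{comm1}\\
\big\lVert2^{j\beta}\norm{[f,\Delta_j]\nabla g}_{L^2}\big\rVert_{l^\varrho}&\ls\norm{\nabla f}_{B^a}\norm g_{\dot B^\beta_{2,\varrho}}.\label{comm2}
\end{align}
\end{lem}

\begin{proof}
Statements (i)--(v) follow from the paraproduct, remainder and composition estimates in \cite[Section 2.6]{BCD}. For (iv) one uses the bound $\norm{\sum_{k\le j}f_k}_{L^\infty}\ls2^j\norm f_{\dot B^{a-1}_{2,\infty}}$. The commutator estimates are the homogeneous forms of those in \cite[Section 2.10]{BCD}.
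\end{proof}

\end{document}
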